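# Sharp bounds on kaon masses and decay constants at non-zero temperature and baryon chemical potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the QCD sum rules for the $K^+$ and $K^-$ mesons in hot and dense matter without assuming a form for the spectral function. The masses $E_\pm$ are defined as root-mean-square energies of the axial-charge strength, and the decay constants $F_\pm$ by its integral. They reduce to the usual quantities for narrow poles. Four Borel moments constrain them, and chiral Ward identities fix the medium dependence of these moments up to terms of order $m_s^2$. We find in closed form the complete region of $(E_\pm,F_\pm)$ allowed by the four moments and positivity, at any temperature $T$ and baryon chemical potential $\mu_B$. It gives two-sided bounds on the $K^+$–$K^-$ splitting and on both decay constants. The usual pole solution is one end point of the region. In cold nuclear matter, using the empirical $K^+$ repulsion but no quark–hadron duality, we obtain $E_-\gtrsim425$ MeV and $E_+-E_-\gtrsim35$ MeV. With duality, the splitting lies between 79 and 124 MeV and $F_+$ between 110 and 139 MeV, for arbitrary line shapes. Degenerate $K^\pm$ masses at finite density are excluded, as are masses that vanish at finite decay constant.

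## I. Introduction

The behaviour of hadrons across the $T$–$\mu_B$ plane is a central question in Quantum Chromodynamics (QCD). Kaons are of particular interest, since their in-medium energies govern strangeness production in heavy-ion collisions and the possible condensation of antikaons in neutron stars [1,2]. Lattice simulations are hampered at large $\mu_B$ by the sign problem, and hadronic approaches disagree. Coupled-channel calculations give a broad $K^-$ with moderate attraction [3], whereas fits to kaonic atoms give a potential 150–200 MeV deep [4].

QCD sum rules [5,6] connect these questions to the condensates. In Ref. [7], Bozkır, Türkan and Azizi applied them to the kaon at finite $T$ and $\mu_B$, with one pole common to both charge states. They reported a mass that rises up to $\mu_B\simeq0.4$ GeV and, after extrapolation, vanishes at $\mu_B=1.03$–$1.15$ GeV. In Ref. [8], the analysis was extended to separate $K^+$ and $K^-$ poles. Both effective masses were found to decrease with density, and that of the $K^-$ to vanish near $3.2$ times saturation density. Both studies assume zero widths and a modelled continuum threshold. These assumptions are doubtful for an antikaon, which is strongly absorbed in matter.

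Several ingredients of a more general treatment are known. In Ref. [9], the leading terms of the axial-current sum rule were identified with the Weinberg–Tomozawa and sigma terms. Exact in-medium sum rules were studied in Refs. [10,11], and energy-weighted sum rules for the kaon propagator in Ref. [12]. In Ref. [13], spectral moments replaced the pole mass of vector mesons. In Ref. [14], Hilger, Thomas and Kämpfer solved the even and odd Borel sum rules for a particle–antiparticle pair of poles; widths were later explored with a Breit–Wigner form [15]. Similar moments are used for nuclear charge-exchange modes [16]. Positivity has been used to constrain vacuum sum rules [17], and the underlying method is that of the classical moment problem [18].

In this paper, we determine all the kaon masses and decay constants that are compatible with the four lowest sum rules, for an arbitrary spectral function. The Ward identities and the two-pole solution are not new. To our knowledge, the two-sided bounds, the proof that they are optimal, and their consequences for kaons are new.

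In Sec. II we derive the sum rules and solve them. Section III contains the numerical results and the comparison with Refs. [7,8]. We conclude in Sec. IV.

## II. Sum rules and bounds at finite temperature and baryon chemical potential

We consider QCD without electromagnetism, in the equilibrium state with weights $p_i\propto e^{-(E_i-\mu_BB_i)/T}$. The interpolating currents are

$$
J_\mu=\bar s\gamma_\mu\gamma_5u,\qquad P=\bar s\,i\gamma_5u,\qquad \partial^\mu J_\mu=\bar mP,\qquad \bar m=m_u+m_s .
\tag{1}
$$

We start with the physical side. At zero three-momentum, the spectral density of $J_0$ is

$$
\rho(\omega)=\frac1{2\pi}\int d^4x\,e^{i\omega x_0}\langle[J_0(x),J_0^\dagger(0)]\rangle
=\frac{1-e^{-\omega/T}}{V}\sum_{i,j}p_i\,|\langle j|Q^\dagger|i\rangle|^2\,\delta(\omega-E_j+E_i),
\tag{2}
$$

where $Q=\int d^3x\,J_0$. The current carries no baryon number, so $\mu_B$ enters only through the $p_i$ and does not shift $\omega$.

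For $\omega>0$, Eq. (2) shows that

$$
\rho_+(\omega)=\rho(\omega)\ge0,\qquad \rho_-(\omega)=-\rho(-\omega)\ge0 .
$$

These are the $K^+$ and $K^-$ strengths. They include all widths, Landau cuts and hyperon–hole states.

For an even weight $w(\omega)\ge0$, we define the moments

$$
(a_\pm,\,b_\pm,\,r_\pm,\,c_\pm)=\int_0^\infty d\omega\,(1,\,\omega,\,\omega^2,\,\omega^3)\,w(\omega)\rho_\pm(\omega).
\tag{3}
$$

The masses and decay constants are

$$
E_\pm^2=\frac{r_\pm}{a_\pm},\qquad F_\pm^2=\frac{2a_\pm}{E_\pm\,w(E_\pm)} .
\tag{4}
$$

A narrow kaon of energy $m^*$ and time-like decay constant $f^*$ has $\rho_\pm=\frac12f^{*2}m^*\delta(\omega-m^*)$. In that case Eq. (4) gives $E=m^*$ and $F=f^*$. In general, $E_\pm$ are root-mean-square (rms) energies.

The correlator determines the integrals $S_k=\int_{-\infty}^\infty\omega^kw\rho\,d\omega$. We write the first four as

$$
\begin{aligned}
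N&\equiv-S_0=a_--a_+, & D&\equiv S_1=b_++b_-,\\
R&\equiv-S_2=r_--r_+, & C&\equiv S_3=c_++c_- .
\end{aligned}
\tag{5}
$$

We now turn to the QCD side, with the Borel weight $w=e^{-\tau\omega^2}$ and $\tau=1/M^2$. Let $n=\langle u^\dagger u-s^\dagger s\rangle$. The canonical commutators are

$$
\frac{\langle[Q,Q^\dagger]\rangle}{V}=-n,\qquad
\frac{\langle[[Q,H],Q^\dagger]\rangle}{V}=-\bar m\langle\bar uu+\bar ss\rangle .
$$

Let $\Pi$ and $\Pi_P$ be the retarded correlators of $J_0$ and $P$, and let $\Delta$ denote a medium value minus its vacuum value. Equation (1) and the commutators give the Ward identity

$$
\omega^2\Delta\Pi(\omega)=n\,\omega+\bar m\,\Delta\langle\bar uu+\bar ss\rangle+\bar m^2\Delta\Pi_P(\omega).
\tag{6}
$$

Apart from the identity, which cancels in $\Delta$, there is no gauge-invariant local operator of dimension below three. Hence $\Delta\Pi_P=O(1/\omega)$ at large Euclidean frequency, up to logarithms, and the dispersion relations need no subtraction.

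The Borel transforms of the odd and even parts of Eq. (6) then give $N\to n$ and $\Delta D\to-\bar m\Delta\langle\bar uu+\bar ss\rangle$ as $\tau\to0$. Since $dS_k/d\tau=-S_{k+2}$, we obtain

$$
\begin{aligned}
N(\tau)&=n-\int_0^\tau R(\tau')\,d\tau',\\
D(\tau)&=D_{\rm vac}(\tau)-\bar m\,\Delta\langle\bar uu+\bar ss\rangle-\int_0^\tau\Delta C(\tau')\,d\tau' .
\end{aligned}
\tag{7}
$$

These relations hold to all orders in $\alpha_s$ and in the operator dimension.

The operator product expansion (OPE) is needed only for $R$ and $\Delta C$. Both carry a factor $\bar m^2$, because $\omega^2\rho=\bar m^2\rho_P$. Their leading terms follow from $[P,P^\dagger]$ and $[[P,H],P^\dagger]$.

To evaluate these commutators, write $P=s^\dagger\Gamma u$ with $\Gamma=i\gamma_0\gamma_5$. We have $\Gamma^2=1$, and $\Gamma$ anticommutes with $h_q=-i\boldsymbol\alpha\cdot\mathbf D+\gamma_0m_q$. The first commutator therefore gives $-n$. The second gives $-\langle u^\dagger(h_u+h_s)u+s^\dagger(h_u+h_s)s\rangle$.

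We insert $q^\dagger h_qq=\theta_q+m_q\bar qq/4$, where $\theta_q$ is the 00 component of the traceless quark stress tensor. Adding the standard gluon term [5], we find

$$
R\simeq\bar m^2n,
\tag{8}
$$

$$
\Delta C\simeq\bar m^2\Delta\Big\langle-2(\theta_u+\theta_s)+\Big(\frac{m_u}2-m_s\Big)\bar uu+\Big(\frac{m_s}2-m_u\Big)\bar ss+\frac{\alpha_s}{8\pi}G^2\Big\rangle .
\tag{9}
$$

The omitted terms are suppressed by $\alpha_s(M)$ or by powers of $1/M$.

The remaining task is to solve Eq. (5). From here on the argument uses only positivity, and holds for any weight. We assume

$$
N\ge0,\qquad R\ge0,\qquad NR<D^2,\qquad R^2<CD,\qquad RD\le NC .
\tag{10}
$$

The last three conditions hold by a wide margin in our applications, since $\kappa\equiv R/N\simeq\bar m^2$ is small. For $N,R\le0$ one exchanges $K^+$ and $K^-$.

The first and third relations in Eq. (5) express the antikaon parameters exactly in terms of those of the kaon:

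$$
a_-=a_++N,\qquad E_-^2=\frac{a_+E_+^2+R}{a_++N}.
\tag{11}
$$

It is therefore enough to find the allowed pairs $(E_+,a_+)$. We use the Cauchy–Schwarz inequalities

$$
b_\pm^2\le a_\pm r_\pm,\qquad r_\pm^2\le b_\pm c_\pm .
\tag{12}
$$

The first pair of inequalities gives

$$
D-a_+E_+\le D-b_+=b_-\le\sqrt{(a_++N)(a_+E_+^2+R)} .
$$

If $a_+E_+\le D$, we square both sides. The terms in $a_+^2$ cancel, leaving

$$
a_+\ge a_{\min}\equiv\frac{D^2-NR}{NE_+^2+2DE_++R}.
\tag{13}
$$

If $a_+E_+>D$, Eq. (13) still holds, because $a_{\min}\le D/(2E_+)$.

For the opposite bound, put $e=r_+/b_+$. Equation (12) gives $e\ge E_+$ and $c_+\ge r_+e$. Hence

$$
(r_++R)^2=r_-^2\le b_-c_-\le(D-r_+/e)(C-r_+e).
$$

The terms in $r_+^2$ cancel, and we get

$$
r_+\le\frac{CD-R^2}{C/e+De+2R}.
\tag{14}
$$

The denominator is smallest at $e=\epsilon\equiv\sqrt{C/D}$ and increases for larger $e$. Since $e\ge E_+$,

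$$
r_+\le r_{\max}\equiv\frac{CD-R^2}{C/\hat E+D\hat E+2R},\qquad \hat E=\max(E_+,\epsilon).
\tag{15}
$$

For $E_+\le\epsilon$, this reads $r_{\max}=(\sqrt{CD}-R)/2$. We write $a_{\max}=r_{\max}/E_+^2$.

Equations (13) and (15) also limit $E_+$ itself. Define

$$
q(E)=(D^2-NR)E^2-(NC-RD)E-(CD-R^2),
\tag{16}
$$

and denote its roots by $\Omega_+>0$ and $-\Omega_-<0$. Multiplying out gives the identity

$$
(D^2-NR)E^2\Big(\frac CE+DE+2R\Big)-(CD-R^2)(NE^2+2DE+R)=(DE+R)\,q(E).
\tag{17}
$$

For $E_+>\epsilon$, the condition $a_{\min}\le a_{\max}$ is therefore equivalent to $E_+\le\Omega_+$. Moreover,

$$
q(\epsilon)=-(NC-RD)(\epsilon+R/D)\le0,
$$

so $\epsilon\le\Omega_+$. Thus $E_+\le\Omega_+$ in all cases.

Finally, suppose $NE_+^2\ge R$. Physically, this only requires $E_+\gtrsim0.11$ GeV. Then $E_-$ in Eq. (11) is a non-decreasing function of $a_+$ and does not exceed $E_+$. At the lower end of the interval,

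$$
a_{\min}E_+^2+R=\frac{(DE_++R)^2}{NE_+^2+2DE_++R},\qquad
a_{\min}+N=\frac{(D+NE_+)^2}{NE_+^2+2DE_++R}.
$$

Collecting these results, we arrive at the solution of the sum rules:

$$
\boxed{\;E_+\le\Omega_+,\qquad
\frac{DE_++R}{D+NE_+}\le E_-\le E_+\sqrt{\frac{r_{\max}+R}{r_{\max}+NE_+^2}}\;}
\tag{18}
$$

$$
\boxed{\;\frac{2a_{\min}}{E_+w(E_+)}\le F_+^2\le\frac{2a_{\max}}{E_+w(E_+)},\qquad
F_-^2E_-w(E_-)=F_+^2E_+w(E_+)+2N\;}
\tag{19}
$$

In particular, the $K^-$ is strictly lighter than the $K^+$ whenever $NE_+^2>R$. Neglecting $R$, Eq. (18) implies the simple inequalities

$$
\frac1{E_-}-\frac1{E_+}\le\frac ND,\qquad
\frac1{E_-^2}-\frac1{E_+^2}\ge\frac{2N}{\sqrt{CD}} .
\tag{20}
$$

At $E_+=\Omega_+$, each interval closes to a point, with $E_-=\Omega_-$. This point is the two-pole solution of the type found in Ref. [14]. The pole ansatz thus returns the largest $K^+$ mass that the moments allow.

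We next show that Eqs. (18) and (19) cannot be improved with these four moments. Fix $E_+\le\Omega_+$ with $NE_+^2\ge R$. We construct non-negative measures $w\rho_\pm$ on the half-line that reach, or approach arbitrarily closely, both ends of the interval for $a_+$.

For the lower end, take one line at $E_+$ with weight $a_{\min}$. Take a second line, on the $K^-$ side, at the lower limit of $E_-$ with weight $a_{\min}+N$. These lines reproduce $N$, $D$ and $R$.

Their third moment $C'$ satisfies Eq. (14) as an equality, with $e=E_+$ and $C$ replaced by $C'$. The right-hand side of Eq. (14) increases with $C$, so Eq. (17) and $q(E_+)\le0$ give $C'\le C$. A line of weight $(C-C')/L^3$ at $\omega=L\to\infty$ supplies the remainder without changing the other moments.

For the upper end, take a $K^+$ line at $\hat E$ with $r_+=r_{\max}$. The values left for the $K^-$ side are

$$
b_-=D-r_{\max}/\hat E>0,\qquad r_-=r_{\max}+R,\qquad c_-=C-r_{\max}\hat E .
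$$

They obey $r_-^2=b_-c_-$, so a single line of weight $b_-^2/r_-$ realizes them. This weight is at most $a_{\max}+N$:

- If $\hat E=E_+$, this statement is the inequality $a_{\min}\le a_{\max}$.
- If $\hat E=\epsilon>E_+$, the weight equals $r_-/\epsilon^2\le r_-/E_+^2\le a_{\max}+N$.

The weight of the $K^+$ line is $r_{\max}/\hat E^2\le a_{\max}$. Lines at $\omega\to0$ supply the missing parts of $a_\pm$ without changing the higher moments.

Convex combinations of the two constructions have the same $N,D,R,C$ and the same $E_+$, and they fill the interval. This proves optimality.

The four moments leave $E_+$ free to be small, so a lower limit needs one more input. At $T=0$, $E_+$ cannot lie below the $K^+$ threshold. At any temperature one can use $X=S_{-1}$, the weighted static axial susceptibility, whose role for thermal pions is known from Ref. [19]. Cauchy–Schwarz and $E_-\le E_+$ give

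$$
(a_++a_-)^2\le XD,\qquad D^2\le(a_++a_-)(r_++r_-)\le(a_++a_-)^2E_+^2 .
$$

Hence

$$
\sqrt{D/X}\le E_+\le\Omega_+ .
\tag{21}
$$

With $X$, all four observables are bounded on both sides by Euclidean quantities.

The argument extends to non-zero strangeness and charge chemical potentials. There $\rho$ changes sign at $\mu=\mu_u-\mu_s$, and energies are measured from this point. One replaces

$$
D\to D+\mu N,\qquad R\to R+2\mu D+\mu^2N,\qquad C\to C+3\mu R+3\mu^2D+\mu^3N,
$$

and the results apply whenever the new constants satisfy the conditions stated above.

## III. Numerical results

All numbers below follow by substitution into the closed formulas of Sec. II. We use $M^2=2\ \mathrm{GeV}^2$, far above the window $0.4$–$0.6\ \mathrm{GeV}^2$ of Refs. [7,8]. This is possible because pole dominance is not required.

The inputs are $m_K=493.7$ MeV, $f_K=155.7$ MeV, $\bar m(2\,\mathrm{GeV})=95.6$ MeV and $m_s/m_l=27.2$, where $m_l$ is the average light-quark mass [20,21]. Running to the scale $M$ gives $\bar m^2\simeq0.0116\ \mathrm{GeV}^2$, and we take $\kappa=0.012\ \mathrm{GeV}^2$. From now on, $N,D,R,C$ are quoted in units of $10^{-3}\,\mathrm{GeV}^{3}$, $10^{-3}\,\mathrm{GeV}^{4}$, $10^{-3}\,\mathrm{GeV}^{5}$ and $10^{-3}\,\mathrm{GeV}^{6}$, respectively.

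The kaon pole contributes to the vacuum moments

$$
D_0=f_K^2m_K^2e^{-m_K^2/M^2}=5.23,\qquad C_0=m_K^2D_0=1.275 .
\tag{22}
$$

We consider three states of matter.

**Cold nuclear matter.** At $\rho_0=0.16\ \mathrm{fm}^{-3}$, we have $n=\frac32\rho_0$. We adopt the sigma terms $\sigma_{\pi N}=52(8)$ MeV and $\sigma_s=45(10)$ MeV. To first order in the density,

$$
\bar m\Delta\langle\bar uu+\bar ss\rangle=(14.1\,\sigma_{\pi N}+1.04\,\sigma_s)\rho_0=0.96(15).
$$

**An ideal pion–nucleon gas.** As an illustration, we take $T=100$ MeV and nucleon density $\rho_0/2$, which corresponds to $\mu_B\simeq670$ MeV. The nucleon scalar density is $0.86$ times the number density, so nucleons contribute $0.41$ to the condensate term. Pions contribute

$$
14.1\,\frac{3m_\pi^3T}{4\pi^2}\sum_{k\ge1}\frac{K_1(km_\pi/T)}{k}=0.10 .
$$

**The chiral crossover.** We take $T=155$ MeV and $\mu_B=100$ MeV. Isospin symmetry gives $n=3\chi_{11}^{BQ}T^2\mu_B+O(\mu_B^3)$, with the lattice value $\chi_{11}^{BQ}=0.0235(5)$ [22]. Here the light condensate has fallen by about one half, and the strange condensate by much less [23]. We estimate the summed change as $0.65(15)\,\Sigma$, where $\Sigma=(272\ \mathrm{MeV})^3$ is the magnitude of the vacuum light condensate [21] and $\bar m\Sigma=1.92$.

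The correction (9) is small. At $\rho_0$, a $u+s$ momentum fraction of $0.31$ and $\Delta\langle\frac{\alpha_s}{\pi}G^2\rangle\simeq-0.75\ \mathrm{GeV}\,\rho_0$ give $\Delta C\simeq-0.017$. It is also negative in the two hot states. We drop it, which only widens the bounds. The integrals in Eq. (7) change $N$ and $D$ by less than 1% and are dropped too. The resulting inputs are listed in Table I.

| $T$ (MeV) | $\mu_B$ (MeV) | $N$ | $R$ | $D_0-\bar m\Delta\langle\bar uu+\bar ss\rangle$ |
|---|---|---|---|---|
| 0 | 923 (at $\rho_0$) | 1.844 | 0.022 | 4.27(15) |
| 100 | 670 | 0.922 | 0.011 | 4.72 |
| 155 | 100 | 0.169 | 0.002 | 3.98(30) |

*Table I. Medium inputs.*

We first give bounds at $\rho_0$ that use no duality assumption. The $K^+$ is repelled in nuclear matter by about 20 MeV or more [24], so we take $E_+\ge514$ MeV.

Positivity gives $D_{\rm vac}\ge D_0$, and hence $D\ge4.27$. For $C_{\rm vac}$ we use the perturbative result [25]

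$$
C_{\rm vac}\simeq\frac{3\bar m^2M^4}{8\pi^2}\left(1+4.82x+21.98x^2+53.1x^3+31.6x^4\right)\simeq3.5,
$$

where $x=\alpha_s(M)/\pi\simeq0.118$. Allowing for errors and power corrections, we take $C_{\rm vac}\le3.8$.

The vacuum continuum starts at $(m_K+2m_\pi)^2>0.58\ \mathrm{GeV}^2$. Therefore

$$
D_{\rm vac}\le D_0+\frac{C_{\rm vac}-C_0}{0.58\ \mathrm{GeV}^2}\simeq9.6 .
$$

It follows that $D\lesssim8.6$ and $r_{\max}\lesssim2.85$.

The lower limit on $E_-$ in Eq. (18) increases with both $E_+$ and $D$. The lower limit on the splitting can be written as

$$
E_+-E_-\ge E_+\left[1-(1+E_+^2h)^{-1/2}\right],\qquad h=\frac{N-R/E_+^2}{r_{\max}+R},
$$

and it also increases with $E_+$. We may therefore evaluate both limits at 514 MeV, and find

$$
E_-\gtrsim425\ \mathrm{MeV},\qquad E_+-E_-\gtrsim35\ \mathrm{MeV}.
\tag{23}
$$

With this weight, $E_\pm$ include the high-energy continuum and lie above $m_K$ already in vacuum.

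To isolate the kaon region, we use $w=e^{-\omega^2/M^2}\theta(s_0-\omega^2)$, with $s_0$ between the kaon and the $K(1460)$. We assume duality in the following form:

1. In vacuum, the strength below $s_0$ is the kaon pole.
2. The medium does not change the four moments above $s_0$.

Nothing is assumed about the in-medium line shape below $s_0$, and the value of $s_0$ does not enter the result. Then $C=C_0$, $D$ is the last column of Table I, and $E_\pm=m_K$ and $F_\pm=f_K$ in vacuum. Table II shows the results.

| $T$, $\mu_B$ | $E_+$ | $E_-$ | $F_+$ | $F_-$ |
|---|---|---|---|---|
| 0, 923 | 514 | 425–435 | 128–139 | 169–177 |
| | 560 | 455–461 | 119–124 | 160–163 |
| | $\Omega_+=613$ | 488 | 110 | 150 |
| 100, 670 | 494 | 453–456 | 144–151 | 164–170 |
| | $\Omega_+=546$ | 495 | 132 | 151 |
| 155, 100 | 494 | 484–486 | 135–145 | 139–149 |
| | $\Omega_+=573$ | 559 | 119 | 123 |

*Table II. Allowed intervals in MeV, at the central inputs and for the stated $E_+$. In the hot states, $E_+=m_K$ is a reference value and not a proven lower limit.*

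At $\rho_0$, a given $E_+$ fixes $E_-$ to within about 10 MeV. The upper limit on the splitting, $(NE_+^2-R)/(D+NE_+)$, increases with $E_+$, and both limits on $F_+$ decrease with $E_+$. Over the whole range $514\ \mathrm{MeV}\le E_+\le\Omega_+$, we therefore obtain

$$
79\ \mathrm{MeV}\le E_+-E_-\le124\ \mathrm{MeV},\qquad
110\ \mathrm{MeV}\le F_+\le139\ \mathrm{MeV}.
\tag{24}
$$

Thus the $K^+$ decay constant must drop by at least 10%. In the two hot states, the splitting is at most 50 MeV and 13 MeV, respectively. If $E_+\ge m_K$ there, it is at least 38 MeV and 8 MeV.

The input errors have a modest effect. The uncertainty of $D$ at $\rho_0$ moves the lower limit on $E_-$ by 3 MeV and the largest splitting by 9 MeV. An increase of $\kappa$ by $0.01\ \mathrm{GeV}^2$, almost its whole value, raises the lower limit on $E_-$ by 3.5 MeV.

Duality is the main systematic uncertainty. Sending $M^2\to\infty$ at fixed $s_0$ changes the splitting interval to 71–104 MeV. This suggests an uncertainty of 10–20% on the splitting, although it is not a bound on duality violation.

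We now compare with the earlier sum-rule results.

First, at $T=0$ and $\mu_B<923$ MeV the equilibrium state is the vacuum, a familiar property [26]. All the moments are then independent of $\mu_B$. The zero-temperature rise of the mass in Ref. [7] cannot occur in QCD.

Second, Eq. (18) excludes a common $K^\pm$ mass above about $0.11$ GeV whenever $N>0$. The single pole of Ref. [7] is therefore inconsistent with the sum rules at finite density.

Third, Eq. (12) implies

$$
D\le\tfrac12\sum_\pm F_\pm^2E_\pm^2\,w(E_\pm).
$$

Even if each of the two condensates changes by the full amount $\Sigma$, we have $D\ge5.23-2\times1.92\simeq1.4$. The masses therefore cannot both vanish at finite decay constants, in contrast to the extrapolation of Ref. [7].

Fourth, Ref. [8] finds a vanishing $K^-$ mass and a $K^+$ mass near $0.35$ GeV at a density corresponding to $N\simeq6.4$. For $E_+=0.35$ GeV and $D\ge1.4$, Eq. (18) requires $E_->0.13$ GeV. The effective masses of Ref. [8] are defined after a shift by a vector self-energy. Our bound shows that, under the duality assumption above, they cannot be the rest energies of the two kaons.

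The bounds also test hadronic models. With duality, a $K^-$ whose strength is concentrated 150–200 MeV below $m_K$ at $\rho_0$ violates $E_-\gtrsim425$ MeV. A deep potential is possible only if substantial strength remains at higher energy.

## IV. Summary and conclusions

We have solved the four lowest QCD sum rules for charged kaons at finite temperature and baryon chemical potential, for an arbitrary spectral function. The solution is given by Eqs. (18) and (19), and no stronger constraint follows from these moments and positivity. The pole solution used so far is one end point of the allowed region.

The medium enters mainly through the quark-number asymmetry and the two quark condensates, whose coefficients are fixed by Ward identities. All other operators are suppressed by $(m_u+m_s)^2$. The bounds force a $K^+$–$K^-$ splitting of definite sign and limit it on both sides. At saturation density they give Eq. (23) without duality and Eq. (24) with it.

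The results constrain rms energies and integrated strengths. They do not locate individual poles of a broad spectrum, and they do not exclude a soft mode of very small weight. The numerical intervals also depend on the stated thermodynamic inputs. At non-zero temperature we have no numerical lower limit on $E_+$. By Eq. (21), a lattice calculation of the static axial susceptibility in the kaon channel would supply it.

## References

[1] D. B. Kaplan and A. E. Nelson, Phys. Lett. B **175**, 57 (1986).

[2] L. Tolos and L. Fabbietti, Prog. Part. Nucl. Phys. **112**, 103770 (2020).

[3] L. Tolos, D. Cabrera and A. Ramos, Phys. Rev. C **78**, 045205 (2008).

[4] E. Friedman and A. Gal, arXiv:1108.2156.

[5] M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. B **147**, 385 and 448 (1979).

[6] A. I. Bochkarev and M. E. Shaposhnikov, Nucl. Phys. B **268**, 220 (1986).

[7] G. Bozkır, A. Türkan and K. Azizi, arXiv:2212.02430.

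[8] K. Azizi, G. Bozkır, N. Er and A. Türkan, arXiv:2602.24170.

[9] Y. Kondo, O. Morimatsu and Y. Nishino, arXiv:nucl-th/9409012.

[10] S. Huang and M. Lissia, arXiv:hep-ph/9412246.

[11] D. Jido, T. Hatsuda and T. Kunihiro, Phys. Lett. B **670**, 109 (2008).

[12] D. Cabrera, A. Polls, A. Ramos and L. Tolos, Phys. Rev. C **80**, 045201 (2009).

[13] F. Klingl and W. Weise, arXiv:nucl-th/9901058.

[14] T. Hilger, R. Thomas and B. Kämpfer, Phys. Rev. C **79**, 025202 (2009), arXiv:0809.4996.

[15] T. Hilger, R. Schulze and B. Kämpfer, arXiv:1001.0522.

[16] E. Lipparini and S. Stringari, Phys. Rep. **175**, 103 (1989).

[17] M. Benmerrouche, G. Orlandini and T. G. Steele, Phys. Lett. B **356**, 573 (1995); L. Lellouch, E. de Rafael and J. Taron, Phys. Lett. B **414**, 195 (1997).

[18] N. I. Akhiezer, *The Classical Moment Problem* (Oliver and Boyd, 1965).

[19] D. T. Son and M. A. Stephanov, Phys. Rev. D **66**, 076011 (2002).

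[20] R. L. Workman *et al.* (Particle Data Group), Prog. Theor. Exp. Phys. **2022**, 083C01 (2022).

[21] Y. Aoki *et al.* (FLAG), Eur. Phys. J. C **82**, 869 (2022).

[22] D. Bollweg *et al.* (HotQCD), arXiv:2107.10011, Table II.

[23] S. Borsányi *et al.*, arXiv:1005.3508; A. Bazavov and P. Petreczky, arXiv:1301.3943.

[24] V. Zinyuk *et al.* (FOPI), Phys. Rev. C **90**, 025210 (2014).

[25] K. G. Chetyrkin and A. Khodjamirian, Eur. Phys. J. C **46**, 721 (2006).

[26] T. D. Cohen, Phys. Rev. Lett. **91**, 222001 (2003).
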